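# The Polyakov loop at order $g^6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the ${\cal O}(g^6)$ term of the Polyakov loop average in thermal QCD, for any color representation and any number of massless quarks. This is the highest order that perturbation theory alone can reach. The new ingredient is the three-loop contribution from the scale $T$, which we reduce to convergent sums over Matsubara frequencies.

## 1. Motivations

The Polyakov loop measures the free energy of a static charge in a thermal medium. It is known accurately on the lattice, and so it tests at which temperatures the plasma may be treated as weakly coupled.

Its weak-coupling expansion starts at order $g^3$ [2]. The order $g^4$ was obtained in [3,4] and the order $g^5$ in [5]. The non-perturbative magnetic scale first contributes at order $g^7$ [5], so that one perturbative order remains. The review [1] lists it as an open problem and notes that lattice data for the static quark entropy may be sensitive to it. The pressure of the gluon plasma has recently been completed at order $g^6$ [6], but, to our knowledge, the Polyakov loop has remained at order $g^5$.

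The effective field theory (EFT) strategy for the order $g^6$ was outlined in [5]. The contributions from the Debye scale follow largely from the four-loop vacuum energy of [7], as already noticed in [8]. What is missing is the three-loop contribution from the scale $T$, and we compute it here.

We borrow three ideas. One is to couple a source to the eigenvalues of the thermal Wilson line [9]. Another is to expand around the Coulomb field of the source, as is done for Wilson lines of large charge [10]. The third is to perform the momentum integrals before the Matsubara sums, as was done at two loops in [11].

## 2. Polyakov loop

The Polyakov loop average in the representation $R$, of dimension $d_R$ and Casimir $C_R$, is

$$P|_R=\frac1{d_R}\Big\langle{\rm Tr}\,{\rm P}\exp\Big(ig\int_0^{1/T}\!d\tau\,A_0\Big)\Big\rangle=e^{-F_Q/T}.$$

We use dimensional regularization with $d=3-2\epsilon$ spatial dimensions and the $\overline{\rm MS}$ coupling $\alpha_s=\alpha_s(\mu)$. For $n_f$ massless quarks we define

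$$n=T_Fn_f,\quad \beta_0=\frac{11C_A-4n}{3},\quad m_D^2=\frac{C_A+n}{3}g^2T^2,\quad {\cal L}=\ln\frac{m_D}{T},\quad L=\gamma_E+\ln\frac{\mu}{4\pi T}.$$

Up to order $g^5$ one has [5]

$$\begin{aligned}\ln P|_R={}&\frac{C_R\alpha_sm_D}{2T}+C_R\alpha_s^2\Big[C_A\big({\cal L}+\tfrac14\big)-n\ln2\Big]+\frac{3C_R\alpha_s^2m_D}{16\pi T}\Big[3C_A+\tfrac43n(1-4\ln2)+2\beta_0L\Big]\\&-\frac{C_R\alpha_s^3T}{m_D}\Big[\frac{C_Fn}2+C_A^2\Big(\frac{89}{48}+\frac{\pi^2}{12}-\frac{11}{12}\ln2\Big)\Big].\end{aligned}\tag{1}$$

Our result is the next term:

$$\boxed{\begin{aligned}\ln P|_R\Big|_{g^6}=\frac{C_R\alpha_s^3}{2\pi}\Big\{&2\beta_0L\Big[C_A\big({\cal L}+\tfrac12\big)-n\ln2\Big]+C_A{\cal L}\Big[2C_A+\tfrac23n(1-8\ln2)\Big]\\&+c_1C_A^2+c_2C_An+c_3C_Fn+c_4n^2-\frac{12\alpha_MC_A^3+3C_AC_Fn}{2(C_A+n)}\Big\}\end{aligned}}\tag{2}$$

Here $\alpha_M=43/32-491\pi^2/6144$ [7], and

$$\begin{aligned}c_1&=-\tfrac12{\cal G}_G+\tfrac13(\gamma_E-\ln2\pi)+\tfrac5{24}+\tfrac{\pi^2}{36}=18.499,\\c_2&={\cal G}_Q-{\cal G}_M+\tfrac23(\ln2\pi-\gamma_E)-\tfrac{23}3\ln2-\tfrac{22}3\ln^22-\tfrac5{12}-\tfrac{5\pi^2}{36}=-13.706,\\c_3&=2+2\ln2-2{\cal G}_Q=2.569,\\c_4&=-4{\cal G}_F-\tfrac43\ln2=3.103.\end{aligned}\tag{3}$$

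The constants ${\cal G}$ are convergent sums, defined in Sect. 7. For a quark in SU(3), Eq. (2) becomes

$$\begin{aligned}n_f=0:&\quad\alpha_s^3\big[28.97+3.820\,{\cal L}+14.006\,L({\cal L}+\tfrac12)\big],\\n_f=3:&\quad\alpha_s^3\big[20.15+0.926\,{\cal L}+11.459\,L({\cal L}+\tfrac12)-3.971\,L\big].\end{aligned}$$

The ${\cal O}(g^6)$ term of the entropy $S_Q=-\partial F_Q/\partial T$ is Eq. (2) minus $(C_R\beta_0\alpha_s^3/\pi)\,[C_A({\cal L}+\frac12)-n\ln2]$.

In the derivation we abbreviate $\delta=d-1$, $t=d-2$, $\sigma=t/(4\epsilon)$, $\zeta_2=\pi^2/6$ and $\zeta_F(s)=(2^s-1)\zeta(s)$. Frequencies are in units of $2\pi T$. From each momentum integral we remove a factor $\chi/4\pi$, where

$$\chi=\Big(\frac{\mu}{2\pi T}\Big)^{2\epsilon}\frac{e^{\gamma_E\epsilon}\,\Gamma(\frac12+\epsilon)}{\sqrt\pi}=\Big(\frac\mu{4\pi T}\Big)^{2\epsilon}\big[1+{\cal O}(\epsilon^2)\big].$$

The tadpoles are then $I_a=\int_p(p^2+a^2)^{-1}=-|a|^{1-2\epsilon}/t$ and $I_a^\bullet=\int_p(p^2+a^2)^{-2}=|a|^{-1-2\epsilon}/2$.

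## 3. Contribution from the scale $m_D$

In electrostatic QCD (EQCD) the Polyakov loop reads [3,5]

$$P|_R={\cal Z}_0-{\cal Z}_2\frac{g^2\langle{\rm Tr}A_0^2\rangle}{2d_RT}+\frac{g^4\langle{\rm Tr}A_0^4\rangle}{24d_RT^2}+\dots$$

Higher-dimensional operators contribute from order $g^7$ on. The condensate $\langle A_0^aA_0^a\rangle$ equals $2\,\partial f/\partial m_E^2$, where $f$ is the EQCD vacuum energy.

The two-loop term of $f$ [7] gives

$$\ln P|_R\supset-\frac{C_RC_A}{(4\pi)^2}\,g^2{\cal Z}_2\,\frac{g_E^2}{T}\,\chi^2\hat S,\qquad\hat S=\frac{1-\epsilon}{4\epsilon t}\Big(\frac{m_E}{2\pi T}\Big)^{-4\epsilon}.\tag{4}$$

Because of the pole, the one-loop matching is needed in $d$ dimensions. In terms of the bare coupling $g_B$, both $g^2{\cal Z}_2$ and $g_E^2/T$ have the form

$$g_B^2\Big\{1+\frac{\alpha_s}{2\pi}\chi\Big[\frac{C_A}2z\,\zeta(1+2\epsilon)+n\,z^F\zeta_F(1+2\epsilon)\Big]\Big\}.\tag{5}$$

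For $g_E^2$ the coefficients are $z_B=(25-d)/3$ and $z_B^F=-4/3$ [12]. For ${\cal Z}_2$ they are $z_E=4-\delta(4-d)/3+4/t$ and $z_E^F=-2\delta/3$. These follow from Eq. (13) below and agree with [5] at the order in $\epsilon$ given there.

Four finite terms arise as well. In units of $C_R\alpha_s^3/2\pi$ they are

$$\begin{aligned}\text{two-loop }m_E^2:&\quad C_A\Big[\tfrac5{12}C_A+\tfrac13n(1-4\ln2)+\tfrac12\beta_0L\Big]-\frac{3C_AC_Fn}{2(C_A+n)},\\\text{quartic couplings}:&\quad-\tfrac56C_A^2-\tfrac13C_An+2C_Fn,\\\text{four-loop }f:&\quad-\frac{6\alpha_MC_A^3}{C_A+n},\\\langle{\rm Tr}A_0^4\rangle:&\quad-\frac{\pi^2}{18}C_A(C_A+n).\end{aligned}\tag{6}$$

The first line results from inserting the two-loop mass, Eq. (10) of [5], in Eq. (4). The second is the first-order effect of the potential $g^4T\,({\rm Tr}_AA_0^4-2n_f{\rm Tr}_FA_0^4)/24\pi^2$. The third comes from the term $-8\alpha_Md_AC_A^3g_E^6\ln(\mu/2m_E)/(4\pi)^4$ in $f$ [7]. The fourth is the Gaussian cumulant $-C_RC_A\alpha_s^2m_D^2/48T^2$, found in [4].

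## 4. Contribution from the scale $T$

The coefficient ${\cal Z}_0$ is the unresummed loop expansion of $P|_R$. In static gauge the Wilson line is $e^{i\phi/T}$, with $\phi=gA_0$.

A connected $j$-point function of $\phi$ at coincident points is scaleless unless it contains a non-static loop. It therefore starts at $j$ loops. Up to three loops this leaves

$$\ln{\cal Z}_0=-\frac{C_R\langle\phi_3^2\rangle}{2T^2},$$

where $\phi_3$ is any one color component. The three-loop color factors are $C_A^2$, $C_An$, $C_Fn$ and $n^2$. They are fixed by two theories: QED, and SU(2) with adjoint Dirac fermions.

**Eigenvalue cumulants.** In SU(2) let $\Theta=|\phi|$, so that the fundamental Wilson line has eigenvalues $e^{\pm i\Theta/2T}$. We give $\Theta$ a small mean value $v$ by means of a uniform source. The cumulants $\kappa_j$ of $\Theta({\bf 0})$ are gauge independent.

Each $\kappa_j$ splits into regions [13] according to the number $l$ of loop momenta of order $v$. These regions scale as $v^{{\rm integer}-2l\epsilon}$, so each is gauge independent by itself. We keep $l=0$, that is, we expand the integrands in $v$. The uniform source is of one-loop order and proportional to $v$. Its effect survives at $v\to0$ only on static lines, where it gives scaleless integrals.

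To relate $\kappa_2$ to $\langle\phi_3^2\rangle$, take the static gauge, with Landau gauge for the static $A_i$. Writing $\phi=v\,e_3+\xi$, we have $\Theta=v+\xi_3+\xi_\perp^2/2v+\dots$. By the loop counting above, through three loops

$$\kappa_2=\langle\xi_3^2\rangle+\langle\xi_3\xi_\perp^2\rangle_c/v.$$

At first order in $v$, global color symmetry forces $\langle\xi^a\xi^b\xi^c\rangle_c\propto v^a\delta^{bc}+v^b\delta^{ca}+v^c\delta^{ab}$. Hence $\langle\xi_3\xi_\perp^2\rangle_c=\frac23\kappa_3$.

Now add $-q\,\Theta({\bf 0})/g^2T$ to the action, and let $w_j$ be the coefficient of $q^j$ in the logarithm of the partition function. Then

$$\ln{\cal Z}_0=-C_Rg^4\big[w_2-2g^2T\,\partial_vw_3\big]_{v\to0}.\tag{7}$$

In QED the $w_3$ term is absent. The right-hand side may be computed in any gauge.

**Feynman rules.** We absorb $g$ in the fields and split the SU(2) field into a photon $A_\mu$ and a charged field $W_\mu$. We take $A_\mu$ in Feynman gauge and add the term $|D\cdot W|^2/g^2$ to the Lagrangian, with $D=\partial+iA$.

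Let $\Omega=-i\partial_\tau+A_0$. The eigenvalue problem of the Wilson line is a Riccati equation:

$$\Theta=T\!\int\! d\tau\,(A_0+W_0\bar z),\qquad\Omega^T\bar z=\bar W_0-\tfrac12W_0\bar z^2.$$

Iterating it, with $\eta=\Omega^{-1}W_0$, gives

$$\Theta=T\!\int\! d\tau\,\big[A_0+\bar W_0\Omega^{-1}W_0-\tfrac14\bar\eta^2\Omega\,\eta^2+\dots\big].\tag{8}$$

The first term generates the Coulomb field $\bar A_0({\bf k})=q/K$, where $K={\bf k}^2$. It vanishes at the origin in dimensional regularization. With $u=(1,{\bf 0})$ and $U=uu^T$, the one-loop functional is

$$-{\rm Tr}\ln\big[-D^2-2iF-q\,\delta({\bf x})\,U\Omega^{-1}\big]+2\,{\rm Tr}\ln(-D^2).\tag{9}$$

At two loops there are three kinds of terms:

- the contraction of two photons in (9);
- the reducible exchange of a static photon between two copies of (9);
- the quartic vertices.

Let ${\mathbb G}_{\mu\nu}$ and $G$ be the $W$ and ghost propagators at coincident points. The bulk quartic vertices give

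$$g^2\!\int\!\Big\{-\tfrac12\big[({\rm tr}\,{\mathbb G})^2+{\rm tr}\,{\mathbb G}^2-2\,{\rm tr}\,{\mathbb G}{\mathbb G}^T\big]-2G\,{\rm tr}\,{\mathbb G}+G^2\Big\}.\tag{10}$$

The last two terms follow from the gauge variation

$$\delta(D\cdot W)=D^2\omega+(\bar W\!\cdot W)\,\omega-(W\!\cdot W)\,\omega^*-i\omega_3\,D\cdot W.$$

Its second term gives $-2G\,{\rm tr}\,{\mathbb G}$. Eliminating $\omega_3$ through the photon gauge condition, and using $D_\nu{\mathbb G}_{\nu\mu}=GD_\mu$, turns its last term into $G^2$. This is the quartic ghost interaction known in maximal abelian gauges [14].

## 5. Three-loop integrands

Let the two charged lines carry momenta $P$ and $R$, with frequencies $a$ and $b$. The neutral line carries $Q=P-R$, with frequency $c=a-b$. With $P'=P+k$ and $R'=R+k$, we define

$$D_1=P^2,\quad D_2=P'^2,\quad D_3=R^2,\quad D_4=R'^2,\quad D_5=Q^2,$$

$$s=P+R,\quad s'=P'+R',\quad\rho=\frac{a^2+b^2}{ab},\quad\ell_a=2k+\frac Ka u,\quad\mu_a=4\delta a^2+\ell_a^2.$$

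Equation (9) has the following vertices, where $e$ is the photon polarization:

- one Coulomb field: $V=2a+2(ku^T-uk^T)-KU/a$;
- one photon: $\Gamma=e\cdot s+2(Qe^T-eQ^T)$;
- one Coulomb field and one photon: $Y=(e\cdot u)(2+KU/ab)$;
- two contracted photons: $\Gamma_2=d+1$;
- one Coulomb field and two contracted photons: $Y_2=-KU/a^2b$.

The vertex with two Coulomb fields gives scaleless integrals in $w_2$. Two adjacent Coulomb vertices combine into $VV=4a^2+\ell_a\ell_a^T$. The ghosts replace ${\rm tr}\,1$ by $\delta$ in the purely scalar terms.

The resulting diagrams are listed below. Each is to be divided by $K^2$ and integrated over ${\bf k},{\bf p},{\bf r}$.

| Diagram | Numerator, including weight | Denominator |
|---|---|---|
| $VV\Gamma\Gamma$ | $s^2\mu_a+4D_5(\ell_a^2+8da^2)+4\delta(\ell_a\cdot Q)^2$ | $D_1^2D_2D_3D_5$ |
| $V\Gamma V\Gamma$ | $\frac12s\cdot s'\,[4\delta ab+(8-2\rho)K+\frac{K^2}{ab}]-\frac{4K^2c^2}{ab}-4\delta\rho Kc^2+16(k\cdot Q)^2+4D_5(4dab-\rho K)$ | $D_1\cdots D_5$ |
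| $YV\Gamma$, $Y\Gamma V$ | $-2(a+b)[4\delta a+\frac{2Kc}{ab}-\frac{K^2}{a^2b}]+(32+\frac{8K}{ab})\,k\cdot Q$ | $D_1D_2D_3D_5$ |
| $YY$ | $2\delta+\frac{2K}{ab}+\frac{K^2}{2a^2b^2}$ | $D_2D_3D_5$ |
| $\Gamma_2VV$ | $-(d+1)\mu_a$ | $D_1^2D_2D_5$ |
| $Y_2V$ | $-\frac K{a^2b}(2a-\frac Ka)$ | $D_1D_2D_5$ |
| Eq. (10) | $-(d+2)\ell_a^2-4a^2(d^2+5d+2)$ | $D_1^2D_2D_3$ |
| Eq. (10) | $-2ab(d^2+5d+2)+(d+2)\rho K-12K$ | $D_1D_2D_3D_4$ |
| Eq. (8), quartic | $\frac{K(a+b)}{a^2b^2}(2a-\frac Ka)$ | $D_1D_2D_3$ |

For the fermions we define

$$v_a=a(P+P')-(P\cdot P')u,\qquad\Delta(P,R)=K(P\cdot R-P_0R_0)-(k\cdot P)(k\cdot R).$$

Dropping scaleless terms, the two QED diagrams are

$$\frac{2\delta\,[(4a^2+K)(D_3-D_5)+D_1(4ac-D_1-2k\cdot Q)]}{D_1^2D_2D_3D_5}+\frac{2\delta\,v_a\cdot v_b+2(\delta-4)\Delta(P,R)}{D_1\cdots D_5}.\tag{11}$$

In the mixed diagram, $P$ is a charged fermion, $R$ is a $W$ and $Q$ is the neutral fermion. It is the first term of (11) with $R\leftrightarrow Q$, plus

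$$\frac{4\mu_bP\cdot Q-8(\ell_b\cdot P)(\ell_b\cdot Q)}{D_1D_3^2D_4D_5}+\frac{16\Delta(P,Q)-4v_a\cdot[(K/b-2\delta b)Q-2Kc\,u/b]}{D_1\cdots D_5}.\tag{12}$$

The reducible terms involve the one-loop currents $J_a$ of a $W$ mode and $J_a^F$ of a fermion mode. We also need the $W$ contribution $\Pi_a$ to the two-point function of $\Theta$. With ${\cal B}_a=\int_p1/D_1D_2$,

$$\begin{aligned}J_a&=(4\delta a^2+6K){\cal B}_a-(2\delta+K/a^2)I_a,\\J_a^F&=-2(4a^2+K){\cal B}_a+4I_a,\\\Pi_a&=\mu_a{\cal B}_a-2(\delta+K/a^2)I_a.\end{aligned}\tag{13}$$

The slopes of $\Pi_a$ and $J^F_a$ at $K=0$ are $z_EI_a^\bullet$ and $z_E^FI_a^\bullet$.

We now express all scalar products through $K$ and the $D_i$, and use the symmetries of the diagrams. Let $[j;n_1\dots n_5]=\int K^{-j}\prod_iD_i^{-n_i}$, and set

$$M_j=[j;11111],\quad E_j=[j;11101],\quad Z_j=[j;01101],\quad {\cal Y}_j=[j;11110].$$

The integral $E_j'$ is $E_j$ with numerator $k\cdot Q$. The integral $X$ is $[2;21101]$ with numerator $(\ell_a\cdot Q)^2$. The two-loop integrals are $S_j=\int1/K^jD_1D_2$ and $S_j^\bullet=\int1/K^jD_1^2D_2$, which occur in the combinations

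$${\cal R}=4\delta a^2S_2^\bullet+4S_1^\bullet+S_0^\bullet/a^2,\qquad{\cal R}_F=4a^2S_2^\bullet+S_1^\bullet.$$

The gluonic, QED, mixed and double-fermion summands are then

$$\begin{aligned}h_G={}&-\frac{4\delta(a^2-ab+b^2)^2M_1+2(a^2+b^2)M_0+M_{-1}}{ab}+\Big(24-\frac{8a}b\Big)E_1+\frac{4(a+b)}{a^2b}E_0+\frac{8E_1'}{ab}\\&+4\delta X+2\delta Z_2+\frac{2Z_1}{ab}+\frac{Z_0}{2a^2b^2}-2\delta^2ab\,{\cal Y}_2+(\delta\rho-16){\cal Y}_1-\frac{{\cal Y}_0}{2ab}-\delta(I_b+I_c){\cal R}\\&+\Big(2aS_1-\frac{S_0}a\Big)\frac{(a+b)I_b-bI_c}{a^2b^2}+\frac12\int_k\frac{J_aJ_b}{K^3},\\[4pt]h_Q={}&(2\delta c^2+8ab)M_1+2M_0-8E_1-4\delta E_2'-4Z_2-4\delta ab\,{\cal Y}_2+(4-\delta){\cal Y}_1+2\delta(I_c-I_b){\cal R}_F,\\[4pt]h_M={}&\Big(4\delta bc+\frac{16ac^2}b\Big)M_1+\frac{2c}bM_0+\Big(2\delta-8+\frac{4a}b\Big)E_1+4\delta E_2'+8\delta ab\,{\cal Y}_2+\Big(8-\frac{4a}b\Big){\cal Y}_1\\&+2\delta(I_b-I_c){\cal R}_F+\Big[-4E_1-\frac{2E_0}{a^2}-8X+2(I_b+I_c){\cal R}\Big]_{a\leftrightarrow b}+\int_k\frac{J_a^FJ_b}{K^3},\\[4pt]h_F={}&\frac12\int_k\frac{J_a^FJ_b^F}{K^3}.\end{aligned}\tag{14}$$

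Let $W_i=\sum_{a,b}h_i$. In $W_G$ and $W_M$ we include the $w_3$ term of Eq. (7), coming from the $W$ loop and from one charged fermion respectively. An adjoint Dirac fermion has $C_F=C_A=n=2$ and contributes $2W_Q+2W_M$. The three-loop term is therefore

$$\ln{\cal Z}_0^{(3)}=-\frac{C_R\alpha_s^3}{2\pi}\chi^3W,\qquad W=\frac{C_A^2}4W_G+C_Fn\,W_Q+\frac{C_An}2(W_M-W_Q)+n^2W_F.\tag{15}$$

## 6. Momentum integrals

The two-loop integrals factorize [11]:

$$S_0=I_a^2,\qquad S_{j+1}=\frac{(t-j)\,S_j}{2(3+2j-d)a^2},\qquad S_j^\bullet=-\frac{(t-j)S_j}{2a^2}.$$

They give the two-loop term

$$\ln{\cal Z}_0^{(2)}=-C_R\Big(\frac{g_B^2}{4\pi}\Big)^2\chi^2\big[C_A\hat w\,\zeta(4\epsilon)+2n\hat w_F\,\zeta_F(4\epsilon)\big],$$

where

$$t^2\hat w=2\sigma+\frac12+\frac{\delta t}{2(d-5)},\qquad t^2\hat w_F=-\sigma-\frac t{d-5}.$$

For the three-loop integrals let $A,B,C=|a|,|b|,|c|$ and $z=\max(A,B,C)=(A+B+C)/2$. We also set

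$$N=A+B,\qquad\lambda_A=\ln\frac zA,\qquad\nu=\ln\frac Nz,\qquad{\cal S}=\frac1{4\epsilon}+\frac12-\ln z.$$

In three dimensions the one-loop subintegrals are

$$\int_k\frac1{KD_2}=\frac{\arctan(p/A)}p,\qquad\int_k\frac1{K^2D_2}=-\frac A{D_1^2},\qquad\int_r\frac1{D_3D_5}=\frac{\arctan[p/(B+C)]}p.$$

All integrals except $M_1$ thus reduce to a single integral, with measure $\frac2\pi\int p^2dp$. These are evaluated by differentiating with respect to the masses (cf. [15]). Poles arise only at large $p$ and multiply a tadpole, which we keep in $d$ dimensions.

For $M_1$ we use the triangle rule [16]:

$$(d-4)M_1=[0;12111]+[0;11121]-[1;02111]-[1;11021].$$

For the tensor integrals we use the purely spatial vector $\tilde Q=Q-cP/a$, and project ${\bf k}$ and $\tilde Q$ on ${\bf p}$ with the help of

$$\tilde Q^2=\frac{bD_5+cD_3}a-\frac{bc}{a^2}D_1,\qquad2P\cdot\tilde Q=\frac{b-c}aD_1+D_5-D_3.$$

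Up to ${\cal O}(\epsilon)$ corrections, the results are

$$\begin{aligned}&Z_0=I_aI_bI_c,\qquad Z_1=(I_a+I_b+I_c)({\cal S}+1),\qquad Z_2=-\frac1{4z},\qquad E_0=I_a{\cal S},\\&E_1=\frac{\zeta_2-{\rm Li}_2(1-A/z)}{2A},\qquad M_0=\frac{\zeta_2/2+{\rm Li}_2(C/z-1)}C,\\&M_1=\frac1{8z}\Big[\frac{\lambda_A}{B(z-A)}+\frac{\lambda_B}{A(z-B)}-\frac{N\nu}{AB(z-C)}\Big],\\&M_{-1}=N(1-\nu)-\frac{(a+b)^2}N\ln2+\frac{a+b}c(A-B)(\ln2-\nu)-\frac{(A-B)^2}{2C},\\&E_1'=-\tfrac14\big[Z_1+E_0+(I_b-I_c)({\cal S}-1)\big],\\&E_2'=-\frac{B-C}{4A^2}\big(\lambda_A+\tfrac12\big)-\frac c{2a}(Z_2+E_1),\\&X=-\frac{2bc}{a^2}E_1+\frac{(B-C)^2(A-2B-2C)}{4A^4}+\frac ca\,\frac{B-C}{A^2}\big(\lambda_A+\tfrac12\big)+\frac{c^2}{a^2}Z_2,\\&{\cal Y}_0=2(I_a+I_b)({\cal S}-\nu+1),\\&{\cal Y}_{j\ge1}=\frac{(-1)^{j-1}}{(2j-1)(2A)^{2j-1}}\Big[\ln\frac NB+\sum_{i=1}^{j-1}\frac{(A/B)^{2i}}{2i}\Big]+(A\leftrightarrow B).\end{aligned}\tag{16}$$

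Where a denominator in $M_1$ vanishes, the limit is understood. The poles cancel in $h_M$, and in $h_G$ after symmetrization in $a\leftrightarrow b$. The summands $h_Q$ and $h_F$ have no poles.

**The third cumulant.** From Eq. (9), a $W$ mode contributes to $w_3$

$$-\frac13\int\frac{8\delta a^3+4a\sum K_i+\frac2a\big(\sum K_i^2-\sum_{i<j}K_iK_j\big)-K_1K_2K_3/a^3}{K_1K_2K_3\,P_1^2P_2^2P_3^2}+\int\frac{2\delta a-K_3/a}{K_1K_2K_3\,P_1^2P_2^2}.$$

Here $K_i={\bf k}_i^2$, and ${\bf k}_1+{\bf k}_2+{\bf k}_3=0$. A fermion mode gives $-2$ times the same expression, with numerators $8a^3+a\sum K_i$ and $2a$.

We evaluate the integrals at $a=z=1$ by the methods above. The triangle integrals, labeled by the powers of $1/K_i$, are

$$(000)=-1,\quad(100)=I_a{\cal S},\quad(110)=\frac{\zeta_2}2,\quad(1,1,-1)=\frac12,\quad(111)=-\frac{1+{\cal S}}8.$$

The last integral in the mode contribution equals $(1-{\cal S})/2$ for numerator $1$, and $2I_a({\cal S}+1)$ for numerator $K_3$. Each mode therefore contributes $\omega\,{\rm sgn}(a)\,|a|^{-6\epsilon}$, with

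$$\omega_G=-\frac1{3\epsilon}+3-2\zeta_2,\qquad\omega_M=\frac1{3\epsilon}-2+\zeta_2.\tag{17}$$

## 7. Matsubara sums

We sum first over shells of fixed $z$. Up to an overall sign, each pair $(a,b)$ with $abc\neq0$ is one of $(m,m-z)$, $(z,m)$ and $(m,z)$, with $0<m<z$.

The shell sums obey the generalized Euler–Maclaurin formula [17]. If $\varphi(x)\sim\sum_\alpha\varphi_\alpha x^\alpha$ at $x\to0$, then

$$\Phi(z)\equiv\frac1z\sum_{0<m<z}\varphi\Big(\frac mz\Big)\sim\int_0^1\varphi+\sum_\alpha\varphi_\alpha\,\zeta_*(-\alpha)\,z^{-1-\alpha}+(\text{other end point}).\tag{18}$$

Here $\zeta_*$ is $\zeta$ for integer frequencies and $\zeta_F$ for half-integer ones. The integral is defined by analytic continuation, and logarithms follow by differentiating in $\alpha$.

The sum over $z$ produces poles only from the terms with $\alpha={\cal O}(\epsilon)$. These must be kept in $d$ dimensions. All other terms may be evaluated at $\epsilon=0$.

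**End points.** Let a $W$ line have a small frequency $a$, at fixed $c>0$. For $h_G$ we add the two ways of choosing this line. For $h_M$ we relabel $a\leftrightarrow b$.

The region in which both ${\bf p}$ and ${\bf k}$ are of order $a$ contributes

$$\frac{I_a^2}{a^2}\Big[k_4\frac{I_c}{a^2}+k_3\frac{cI_c^\bullet}a+k_2I_c^\bullet+\dots\Big].\tag{19}$$

The coefficients follow from expanding the heavy loop in Eq. (14). With a Feynman parameter $\xi$, the heavy bubble is a dotted tadpole of squared mass $(c-\xi a)^2+\xi(1-\xi)D_1$. To the order needed, the heavy triangle is a doubly dotted tadpole of mass $c-2a/3$.

We define

$$p_1=\delta t\Big[\frac{\delta(d-4)}{d-5}-1\Big],\quad p_2=\frac{\delta^2t}{d-5}\Big[\frac{\delta(d-4)}{d-7}-3\Big],\quad p_3=\frac{\delta^2t}{d-5}-2\delta\sigma,\quad p_4=6\sigma+\frac{\delta t}{d-5},$$

and $z'=z_E+2-2/t$. The terms of $h_G$ then give:

| Term | $k_4$ | $k_3$ | $k_2$ |
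|---|---|---|---|
| $M_1$ | $0$ | $2\delta(4-d)\sigma$ | $\frac23\delta(4-d)(9-2d)\sigma$ |
| $X$ | $\delta dt$ | $\delta dt-4\delta\sigma$ | $\frac43\delta(2d-7)\sigma-\frac13\delta(4-d)+\frac23\epsilon\,\delta dt$ |
| ${\cal R}$ | $p_1$ | $p_1$ | $\epsilon p_1$ |
| ${\cal Y}_j$, $JJ$ | $p_2$ | $2p_2+p_3$ | $2\epsilon(p_2+p_3)$ |
| remainder | $0$ | $0$ | $4-8\sigma+2\delta(1-2\sigma)/t+p_4z'$ |

For $h_M$ the first four rows are multiplied by $-2/\delta$, and the remainder is $4\sigma-2-\frac23\delta p_4$. The totals are

$$\begin{aligned}G:&\quad k_4=11,&&k_3=-\frac2\epsilon+22,&&k_2=\frac{22}{3\epsilon}-\frac{40}3+\frac{152}3\epsilon,\\M:&\quad k_4=-11,&&k_3=\frac2\epsilon-20,&&k_2=-\frac4{3\epsilon}+6-\frac{74}3\epsilon.\end{aligned}\tag{20}$$

The full summands at $c=1$, from Eq. (16), behave at small $a$ as

$$\begin{aligned}G:&\quad-\frac{11}{a^2}+\frac{6\zeta_2-2+4\ln A}a+\frac{11}9+10\zeta_2-\frac{44}3\ln A-2\,{\rm sgn}\,a,\\M:&\quad\frac{11}{a^2}-\frac{3\zeta_2+4\ln A}a-\frac{11}9-4\zeta_2+\frac83\ln A+{\rm sgn}\,a.\end{aligned}\tag{21}$$

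The ${\rm sgn}\,a$ terms come from the region with one soft loop. They cancel between $\pm a$. After subtracting them and (19), we are left with the region in which all loops are hard,

$$\frac{f_1\,c^{-6\epsilon}}a+f_0\,c^{-1-6\epsilon}.$$

In both cases the subtraction gives $f_1=-3\omega$. The $W$ zero mode, $a=v\to0$, contributes $f_0$, because the $1/v$ term cancels between $\pm c$.

On a shell, $c=z$ for $a>0$ and $c=z-A$ for $a<0$. Adding the two signs of $a$, the terms with $\alpha={\cal O}(\epsilon)$ are

$$(2f_0-6\epsilon f_1)\,z^{-1-6\epsilon}+\tilde k\,A^{-4\epsilon}z^{-1-2\epsilon},\qquad\tilde k=\frac{k_2-\epsilon k_3+\epsilon k_4}{t^2}.$$

Equation (18) multiplies these by $\zeta(0)=-\frac12$ and $\zeta(4\epsilon)$. The zero mode then cancels $f_0$. The $w_3$ term of Eq. (7) adds $12\epsilon\omega$, so the total coefficient of $z^{-1-6\epsilon}$ is $3\epsilon\omega$.

When the light line is a charged fermion, $\zeta_F(4\epsilon)={\cal O}(\epsilon)$, and only $k_2$ through ${\cal O}(\epsilon^0)$ matters. The same expansion gives

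$$\begin{aligned}k_Q'&=\delta(3-d)\sigma=1,\\k_M'&=(1-2\sigma)z'-k_Q'=-\frac{11}{3\epsilon}+12,\\k_F'&=\tfrac23\delta(2\sigma-1)=\frac2{3\epsilon}-\frac{10}3.\end{aligned}$$

When the light line is neutral, the region with two soft loops is scaleless. The $1/z$ term is then cancelled by the photon zero mode, or it vanishes because $\zeta_F(0)=0$.

Collecting these terms, with $\zeta_\Sigma=\zeta(1+2\epsilon)+\zeta_F(1+2\epsilon)$, we obtain

$$\begin{aligned}W_G&=2\big[{\cal G}_G+3\epsilon\,\omega_G\,\zeta(1+6\epsilon)+\tilde k_G\,\zeta(4\epsilon)\zeta(1+2\epsilon)\big],\\W_M&=2\big[{\cal G}_M+3\epsilon\,\omega_M\,\zeta_F(1+6\epsilon)+\tilde k_M\,\zeta(4\epsilon)\zeta_F(1+2\epsilon)+k_M'\,\zeta_F(4\epsilon)\zeta_\Sigma/2t^2\big],\\W_Q&=2\big[{\cal G}_Q+k_Q'\,\zeta_F(4\epsilon)\zeta_\Sigma/2t^2\big]=2({\cal G}_Q-\ln2),\\W_F&=4\big[{\cal G}_F+k_F'\,\zeta_F(4\epsilon)\zeta(1+2\epsilon)/2t^2\big].\end{aligned}\tag{22}$$

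In $W_F$ we have used shells of fixed $A+B$.

**Finite parts.** The constants ${\cal G}$ are the remaining sums at $\epsilon=0$. We write each shell sum as

$$\Phi(z)=g_1z+g_0+g_L\ln z+\frac{g_{-1}+g_{-1}'\ln z}z+r(z),$$

where $r(z)={\cal O}(z^{-2}\ln z)$. Then

$${\cal G}=g_1\zeta_*(-1)+g_0\zeta_*(0)-g_L\zeta_*'(0)+\sum_zr(z),\tag{23}$$

where $\zeta_*$ now refers to the values taken by $z$. The fermionic constants have two parts each: ${\cal G}_Q={\cal G}_{Q1}+{\cal G}_{Q2}$ and ${\cal G}_M={\cal G}_{M1}+{\cal G}_{M2}$.

With $y=1-x$, the functions that enter are

- $\varphi_G=h_G(x,-y)+h_G(1,x)+h_G(x,1)$;
- $\varphi_{Q1}=h_Q(x,-y)$ and $\varphi_{Q2}=h_Q(1,x)+h_Q(x,1)$;
- $\varphi_{M1}=h_M(y,-x)+h_M(1,x)$ and $\varphi_{M2}=h_M(x,1)$;
- $\varphi_F=h_F(x,y)$.

In $\varphi_G$, $\varphi_{Q1}$ and $\varphi_F$, terms odd under $x\leftrightarrow y$ drop out of the sum and are used to simplify the expressions. We abbreviate

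$$\lambda=-\ln x,\quad\bar\lambda=-\ln y,\quad\nu=\ln(1+x),$$

$${\cal E}=\zeta_2-{\rm Li}_2(y),\quad\bar{\cal E}=\zeta_2-{\rm Li}_2(x),\quad{\cal M}=\tfrac12\zeta_2+{\rm Li}_2(-x).$$

Equations (14) and (16) give

$$\begin{aligned}\varphi_G={}&\Big(\frac{16y}{x^3}+\frac{24}x+\frac{4x}y\Big){\cal E}-4\Big(\frac1x+\frac2y-1\Big){\cal M}+\zeta_2\Big(10-\frac2x-8xy\Big)\\&+\lambda\Big(-\frac{16}{x^2}+\frac8x+4+\frac{2x}3+\frac{2x^2}5+\frac{76}{15y}-\frac{22}{15y^2}+\frac2{5y^3}\Big)\\&+\nu\Big(\frac2{5x^3}+\frac2{3x^2}+\frac6x+6+\frac{2x}3+\frac{2x^2}5\Big)-\frac{194}{5x^2}+\frac{119}{5x}-\frac{115}6+20xy,\\[4pt]\varphi_{Q1}={}&\Big(\frac2{x^2}-\frac4x\Big){\cal E}+\zeta_2+\lambda\Big(2-\frac2x+\frac2{3y}+\frac1{3y^2}\Big)+2-\frac{10}{3x},\\[4pt]\varphi_{Q2}={}&\frac{4{\cal M}}y-2(1+x)\Big(\zeta_2+\frac{\cal E}{x^2}\Big)+\lambda\Big(\frac2x+1-\frac x3+\frac2y\Big)+\nu\Big(1+\frac1x-\frac x3-\frac1{3x^2}\Big)+\frac{10}{3x}-\frac23+4x,\\[4pt]\varphi_{M1}={}&\frac{2{\cal M}}x+\zeta_2\Big(\frac1x-4+2x\Big)-\frac{2\bar{\cal E}}{xy^2}-\Big(\frac{16y}{x^3}+\frac4x\Big){\cal E}+\bar\lambda\Big(-\frac2{5x^3}+\frac{22}{15x^2}-\frac{27}{5x}+\frac2y\Big)\\&+\lambda\Big(\frac{16}{x^2}-\frac8x-2+\frac x3+\frac{4x^2}{15}-\frac7{5y}-\frac{13}{15y^2}+\frac4{15y^3}\Big)\\&+\nu\Big(-\frac2{5x^3}-\frac2{3x^2}-\frac7{3x}-2+\frac x3+\frac{4x^2}{15}\Big)+\frac{194}{5x^2}-\frac{119}{5x}+\frac{34}5-\frac{49x}{15}+\frac{41}{15y}+\frac{11}{15y^2},\\[4pt]\varphi_{M2}={}&-2{\cal M}+\frac{2y^2}{x^2}{\cal E}+\zeta_2(8xy-2)-\lambda\Big(\frac2x+\frac{13}3+\frac{2x}3+\frac{2x^2}5\Big)\\&+\nu\Big(\frac4{15x^3}+\frac1{3x^2}-\frac2x-\frac73-\frac{2x}3-\frac{2x^2}5\Big)+\frac{11}{15x^2}-\frac{16}{5x}+\frac{202}{15}-\frac{123x}5+20x^2,\\[4pt]\varphi_F={}&\lambda\Big(\frac{16}{15y}+\frac8{15y^2}-\frac4{15y^3}\Big)-\frac{11}{15x^2}+\frac3{5x}.\end{aligned}$$

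The coefficients $g$ follow analytically from Eq. (18). For instance,

$$g_0^G=42\zeta(3)+\tfrac{251}{15}\zeta_2+\tfrac{284}{15}\ln2-\tfrac{299}{30}+11\gamma_E.$$

We evaluated the first two or three shells directly, and the others from the series (18) through $z^{-8}$. In the table, b and f denote integer and half-integer values, and $r_1,r_2$ are the values of $r(z)$ on the first two shells.

| | $(m,z)$ | $g_1$ | $g_0$ | $g_L$ | $g_{-1}$ | $g_{-1}'$ | $r_1$ | $r_2$ | rest | ${\cal G}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $G$ | b,b | $-22\zeta_2$ | 87.5179 | 11 | −48.0456 | −44/3 | −3.2838 | −0.9423 | −2.0119 | −36.8729 |
| $Q1$ | f,b | 0 | −2.5051 | −1 | 0 | 0 | −0.0546 | −0.0154 | −0.0262 | 0.2374 |
| $Q2$ | f,f | 0 | 0.0197 | 1 | 0.3980 | 0 | −0.1226 | −0.0234 | −0.0294 | 0.1712 |
| $M1$ | b,f | $25\zeta_2$ | −53.9154 | −11 | 13.2445 | 8/3 | 2.9369 | 0.5288 | 0.6115 | 1.9783 |
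| $M2$ | f,b | $3\zeta_2$ | −10.0091 | −1 | 2.5415 | 0 | −0.8046 | −0.2010 | −0.3168 | 2.3520 |
| $F$ | f,b | $-3\zeta_2$ | 5.0514 | 1 | −0.4621 | 0 | 0.0908 | 0.0287 | 0.0691 | −1.0069 |

On the last directly evaluated shell, the direct value and the series agree to about $10^{-4}$ or better in every row.

## 8. Cancellation of divergences and checks

We now add three contributions: the charge counterterm of the ${\cal O}(g^4)$ result, the corrections (5) to Eq. (4), and Eq. (15). In units of $C_R\alpha_s^3/2\pi$ their sum is

$$\begin{aligned}&\frac{\beta_0}\epsilon\chi^2\Big[C_A\big(\hat w\,\zeta(4\epsilon)+\hat S\big)+2n\hat w_F\,\zeta_F(4\epsilon)\Big]\\&-\chi^3C_A\hat S\Big[\frac{C_A}2(z_E+z_B)\,\zeta(1+2\epsilon)-\frac23(d+1)\,n\,\zeta_F(1+2\epsilon)\Big]-\chi^3W.\end{aligned}\tag{24}$$

To expand it, it is convenient to write

$$\begin{aligned}\tilde k_G&=\tfrac{44}3\hat w+\tfrac{10}3+\tfrac{71}3\epsilon,&\tilde k_M&=-\tfrac83\hat w+\tfrac43-5\epsilon,\\k_M'/2t^2&=\tfrac{22}3\hat w_F-\tfrac43,&k_F'/2t^2&=-\tfrac43\hat w_F-\tfrac13.\end{aligned}$$

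The terms in $\hat w$ and $\hat w_F$, together with the $\epsilon=0$ value of the coefficients in (5), cancel the poles of the counterterm.

Simple poles remain from the ${\cal O}(\epsilon)$ part of $z_E+z_B$ and its quark analogue, from the rest of $\tilde k$, and from $\omega$. They are

$$\frac{C_A^2}\epsilon\Big(-\frac12+\frac5{12}+\frac1{12}\Big)+\frac{C_An}\epsilon\Big(-\frac16+\frac13-\frac16\Big)=0.$$

The finite part of (24) is

$$\begin{aligned}&2\beta_0L\Big[C_A\big({\cal L}+\tfrac14\big)-n\ln2\Big]+C_A{\cal L}\Big[2C_A+\tfrac23n(1-8\ln2)\Big]\\&+C_A^2\Big[-\tfrac12{\cal G}_G+\tfrac13(\gamma_E-\ln2\pi)+\tfrac58+\tfrac{\pi^2}{12}\Big]+C_Fn\big[2\ln2-2{\cal G}_Q\big]-n^2\big[4{\cal G}_F+\tfrac43\ln2\big]\\&+C_An\Big[{\cal G}_Q-{\cal G}_M+\tfrac23(\ln2\pi-\gamma_E)-\tfrac{19}3\ln2-\tfrac{22}3\ln^22-\tfrac5{12}-\tfrac{\pi^2}{12}\Big].\end{aligned}\tag{25}$$

Adding Eq. (6) to Eq. (25) gives Eqs. (2) and (3).

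The algebra and the numerical sums were carried out by hand and have not been verified by computer algebra. Besides the cancellation of all poles, the result passes the following checks.

1. Without the source, Eqs. (9) and (10) reproduce the two-loop pressure. The term $\ln{\cal Z}_0^{(2)}$ together with Eq. (4) reproduces the ${\cal O}(g^4)$ term of Eq. (1).
2. The $\mu$ dependence of Eq. (2) cancels that of the ${\cal O}(g^4)$ term.
3. The relation $f_1=-3\omega$ is required by Sect. 4, where the $1/v$ singularity of $\kappa_2$ is a three-point function. We obtained $f_1$ from Eqs. (14), (16) and (20), and $\omega$ independently from the one-loop determinant. The pole, the rational part and the $\zeta_2$ term all agree, for gluons and for quarks. This tests the diagrams with five propagators $D_i$ at the level of their finite parts.
4. The combination $h_G+\frac\delta2(h_Q+h_M)$ describes a supersymmetric field content if all fields are periodic. After symmetrization, its irreducible terms in $M_1$, $X$, $E_2'$, $Z_2$, ${\cal Y}_2$, ${\cal R}$ and ${\cal R}_F$ cancel. The ${\cal Y}_1$ term is proportional to $(\delta-4)(\delta-8)$ and vanishes in six and ten dimensions.
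5. The $n^2$ term can be obtained without shell sums, as a one-dimensional integral over the squared renormalized quark self-energy. A quadrature at $\mu=4\pi T$ gives $4.170$. Equation (25) gives $\frac83\gamma_E\ln2+c_4=4.170$.

## 5pt Conclusions

We have computed the Polyakov loop at order $g^6$, Eq. (2), for any representation and any number of massless flavors. Together with Eq. (1), this completes its perturbative expansion. The remaining error is of order $g^7$, where the magnetic scale contributes. The result is proportional to $C_R$, as Casimir scaling requires at this order [5].

The new term is sizable. For a quark in the SU(3) gauge theory, at $\mu=4\pi T$ and $\alpha_s=0.08$, the orders $g^3$, $g^4$, $g^5$ and $g^6$ contribute $0.053$, $0.006$, $-0.001$ and $0.017$ to $\ln P$. The smallness of the $g^5$ term therefore does not indicate that the series has converged.

Replacing $n$ by $-3\beta_0/4$ in $c_4n^2$ would give $c_1\approx23.5$ and $c_2\approx-17.1$, close to the values in Eq. (3). This suggests, but does not show, that most of the correction is a running-coupling effect. A comparison with continuum lattice data for the static quark entropy remains to be done.
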